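# Restricted fixed-point induction in ID₁: axioms, rules and their ordinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arai showed that, for accessibility operators, fixed-point induction is weak for conjunctions of a positive and a negative formula, and has the strength of the small Veblen ordinal for disjunctions. We extend this to all positive operators and sharpen it from equalities of ordinals to equalities of theories. We then compute the ordinal of every fragment obtained by choosing independently the quantifier complexity of number induction, of the fixed-point induction axiom and of the fixed-point induction rule, together with the number of nested applications of the rule. We also answer negatively a question of Arai on lightface $\Pi^1_1$-comprehension.

## 1. Introduction

### 1.1 The theories

EA is elementary arithmetic, with symbols for the elementary functions. An *operator* is an arithmetical formula $\Phi(X,x)$ in which $X$ occurs only positively. It is an *accessibility operator* if it has the form $\forall y\,(A(x,y)\to X(t(x,y)))$ with $A$ bounded and $X$-free. The language of $\mathrm{ID}_1$ has a unary predicate $R_\Phi$ for each operator. Formulas are in negation normal form, and bounded quantifiers are the usual abbreviations.

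Let $P$ and $N$ be the classes of formulas in which all $R_\Phi$ occur only positively and only negatively, respectively. The classes $P\wedge N$ and $N\vee P$ consist of conjunctions and disjunctions of one formula of each kind. Let $\Delta=\Pi_0=\Sigma_0$ be the closure of $P\cup N$ under $\wedge$, $\vee$ and bounded quantifiers. A $\Pi_{j+1}$ formula is $\forall\vec x\,A$ with $A\in\Sigma_j$, where the block may be empty, and $\Sigma_{j+1}$ is dual. In induction principles we identify logically equivalent formulas.

For $k\le\infty$, let $\mathsf B_k$ be EA together with the closure axioms $\Phi(R_\Phi,x)\to R_\Phi(x)$ and number induction for $\Pi_k$ formulas (all formulas if $k=\infty$). Already $\mathsf B_0$ contains PA. The scheme $\mathrm{FI}(\mathcal C)$ of *fixed-point induction* is
$$\forall x\,(\Phi(\sigma,x)\to\sigma(x))\ \to\ \forall x\,(R_\Phi(x)\to\sigma(x))\qquad(\sigma\in\mathcal C),$$
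where $\sigma$ may have parameters. Put
$$T_{k,0}=\mathsf B_k+\mathrm{FI}(P\wedge N),\qquad T_{k,l}=\mathsf B_k+\mathrm{FI}(\Pi_l)\quad(1\le l<\omega).$$

The *$\mathcal C$-rule* passes from a proof of the antecedent of an instance of $\mathrm{FI}(\mathcal C)$ to its consequent. Parameters are allowed, but side assumptions are not. Let $T[\mathcal C,0]=T$. Obtain $T[\mathcal C,n+1]$ from $T[\mathcal C,n]$ by adding the universal closures of all conclusions of the rule whose premises are provable in $T[\mathcal C,n]$.

Arai's classes $\Pi^0_j(\mathrm P)$ are also closed under bounded quantification. They give the same theories $T_{k,l}$. Indeed, $\mathrm{FI}(\Pi_l)$ for the operator $\forall y\,(x=y+1\to X(y))$ yields $\Pi_l$ number induction. In turn, $\Pi_j$ number induction yields $\Sigma_j$ collection, and hence prenex forms, by the usual proof [HP, §I.2].

As in [A], $|T|$ is the supremum of the order types of the elementary transitive relations for which $T$ proves that every number is accessible. We write $\Omega$ for the first uncountable ordinal and $\vartheta$ for the collapsing function of [RW], recalled in §3. Put $\omega_0(\alpha)=\alpha$, $\omega_{j+1}(\alpha)=\omega^{\omega_j(\alpha)}$ and $\omega_j=\omega_j(1)$. Thus $\omega_1=\omega$.

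### 1.2 Previous results

Probst [P] and Afshari and Rathjen [AR] showed that positive fixed-point induction has ordinal $\varphi\omega0$ with positive number induction, and $\varphi\varepsilon_00$ with full number induction. Arai's main theorem [A, Theorem 1.8] gives the following.

* $|\mathsf B_k+\mathrm{FI}(P\cup N)|=\vartheta(\Omega\cdot\omega_{k+1})=\varphi\,\omega_{k+1}\,0$.
* *If only accessibility operators are allowed*, then $T_{k,0}$ has this same ordinal, while $\mathsf B_0+\mathrm{FI}(N\vee P)$ and $T_{1,1}$ have ordinal $\vartheta(\Omega^\omega)$.

His lower bounds hold for somewhat smaller theories. He also obtains $\vartheta(\omega_l(\Omega\cdot\omega))$ for a theory of $\Pi^0_1$ operators with both inductions at the same level $l$ [A, Theorem 1.3]. Ranzi and Strahm [RS] obtain $\vartheta(\Omega^\omega)$ for a related theory of accessible parts.

The corresponding fragments of Kripke–Platek set theory and of bar induction were analysed in [R] and [RW]. In particular, $\Pi^1_2$ bar induction with full number induction has ordinal $\vartheta(\Omega^{\varepsilon_0})$. Recently Pakhomov and Lazar [PL] analysed a large family of second-order fragments of bar induction generated by reflection principles, using a notation system of their own.

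### 1.3 New results

All positive operators are allowed in the following theorems.

**Theorem A.** Over $\mathsf B_0$:

1. $\mathrm{FI}(P\wedge N)$ is equivalent to $\mathrm{FI}(P\cup N)$.
2. $\mathrm{FI}(N\vee P)$ is equivalent to $\mathrm{FI}(\Pi_1)$, and $\mathrm{FI}(\Sigma_j)$ is equivalent to $\mathrm{FI}(\Pi_{j+1})$ for every $j\ge0$. Over $T_{0,0}$ the same holds for the rules, application for application.
3. For $f:\{0,1\}^r\to\{0,1\}$, let $\mathcal C_f$ consist of the formulas $f(C_1,\dots,C_r)$ with $C_i\in P$. If there are $u\le v\le w$ in the product order with $f(u)=f(w)=1$ and $f(v)=0$, then $T_{k,0}+\mathrm{FI}(\mathcal C_f)=T_{k,1}$. Otherwise $T_{k,0}+\mathrm{FI}(\mathcal C_f)=T_{k,0}$.

**Theorem B.** Let $k\le\infty$ and $l,n<\omega$. For $p<\omega$ put $\lambda_p=\omega_{\max(k-p,0)+1}$, with $\lambda_p=\varepsilon_0$ if $k=\infty$. Then
$$|T_{k,l}|=\vartheta\big(\omega_l(\Omega\cdot\lambda_l)\big).$$
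More generally:

* (i) $|T_{k,l}[\Pi_{l+1},n]|=\vartheta\big(\omega_l(\Omega^2\cdot n+\Omega\cdot\lambda_l)\big)$;
* (ii) $|T_{k,l}[\Pi_{l+2},n]|=\vartheta\big(\omega_l(\Omega^{n+1}\cdot\lambda_l)\big)$;
* (iii) $|T_{k,l}[\Pi_{p+2},n+1]|=\vartheta\big(\omega_p(\Omega^{n+1}\cdot\lambda_p)\big)$ for $p>l$.

The values are unchanged if only accessibility operators are allowed, or if all true arithmetical sentences are added.

For $1\le m\le l$ the $\Pi_m$-rule adds nothing. By Theorem A(2), Theorem B therefore covers the axioms and rules for all the classes $\Sigma_j$ and $\Pi_j$.

For $l\ge1$, the values of $|T_{k,l}|$ at $k\le l$ and at $k=\infty$ are those expected from [A, R, RW]. To my knowledge, the following are new:

* Theorem A, which removes both of Arai's restrictions to accessibility operators when combined with Theorem B;
* the cases $0<l<k<\infty$, such as $|T_{2,1}|=\vartheta(\Omega^{\omega^\omega})$;
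* all the cases involving the rule.

The rules give infinitely many strengths between the two sides of Arai's boundary. For example,
$$|T_{0,0}[N\vee P,n]|=\vartheta(\Omega^2\cdot n+\Omega\cdot\omega),\qquad |T_{0,0}[\Sigma_1,n]|=\vartheta(\Omega^{n+1}\cdot\omega).$$
Thus one application of the $(N\vee P)$-rule already passes $\Gamma_0=\vartheta(\Omega^2)$.

Section 5 answers Arai's question on comprehension.

## 2. Proof of Theorem A

We write formulas as classes, put $\Phi(A)=\{x:\Phi(A,x)\}$, and call $A$ *$\Phi$-closed* if $\Phi(A)\subseteq A$. Monotonicity of $\Phi$ is provable in logic. Applying $\mathrm{FI}(P)$ to $\Phi(R_\Phi)$ shows that $R_\Phi$ is a fixed point. Pairs are coded bijectively.

### 2.1 Conjunctions

One direction of (1) is trivial. For the other, work in $\mathsf B_0+\mathrm{FI}(P\cup N)$. We use the stage comparison relations of [M], and must verify their properties using only positive and negative induction formulas.

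The operators $\Phi(X,x)$ and $X(x)\vee\Phi(X,x)$ have the same closed classes, so their predicates coincide by $\mathrm{FI}(P)$. We may thus assume $A\subseteq\Phi(A)$ for all $A$. Write $I=R_\Phi$. For a binary relation $Z$ define
$$xZ^\circ y\iff x\in\Phi(\{x':x'Zy\}),\qquad xZ^\bullet y\iff y\notin\Phi(\{y':\neg\,xZ^\circ y'\}).$$
Both are positive in $Z$. Let $\prec$ be the predicate of the operator $Z\mapsto Z^\bullet$, and let $\preceq$ be $\prec^\circ$. Both are positive formulas, and $x\prec y$ implies $x\preceq y$. Put
$$L_x=\{y:y\prec x\},\qquad V_x=\{y:x\not\preceq y\}.$$
Since $\prec$ is a fixed point,
$$x\preceq y\iff x\in\Phi(L_y),\qquad x\not\prec y\iff y\in\Phi(V_x).\tag{1}$$
In the standard model, for $x\in I$, both $L_x$ and $V_x$ consist of the elements entering $I$ before $x$.

**Step 1. $L_y\subseteq I$. Hence $x\preceq y$ implies $x\in I$.**

Let $xZy$ mean $x\in I$. If $x\notin I$, then $xZ^\circ y'$ fails for every $y'$. As $\Phi$ maps the universe to itself, $xZ^\bullet y$ fails too. So $Z^\bullet\subseteq Z$, and $\mathrm{FI}(P)$ gives ${\prec}\subseteq Z$.

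**Step 2. $L_y\subseteq V_y$. Hence $x\not\prec x$, that is, $x\in\Phi(V_x)$.**

Let $xZy$ mean $y\not\preceq x$. By (1), $xZ^\circ y$ is equivalent to $y\not\prec x$. So $xZ^\bullet y$ is equivalent to $y\notin\Phi(L_x)$, which is $xZy$. Now $\mathrm{FI}(N)$ gives ${\prec}\subseteq Z$. In particular $x\prec x$ would imply both $x\preceq x$ and $x\not\preceq x$.

**Step 3. If $x\not\prec y$, then $V_y\subseteq V_x$.**

Let $xZz$ be the positive formula $\forall y\,(x\prec y\vee y\prec z)$. Suppose $xZ^\circ z$. If $v\in V_x$, then $x\notin\Phi(L_v)$, so some $x'$ satisfies $x'Zz$ and $x'\not\prec v$. Hence $v\prec z$. Thus $V_x\subseteq L_z$, and by (1), $x\not\prec y$ implies $y\preceq z$. We have proved
$$x\not\prec y\ \Longrightarrow\ V_y\subseteq\{z:\neg\,xZ^\circ z\}.\tag{2}$$

If $xZz$ fails, choose $y$ with $x\not\prec y$ and $y\not\prec z$. Then $z\in\Phi(V_y)$, so $xZ^\bullet z$ fails by (2). Therefore $Z^\bullet\subseteq Z$. By $\mathrm{FI}(P)$ we get ${\prec}\subseteq Z$, hence ${\preceq}\subseteq Z^\circ$. Now (2) gives the assertion.

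**Step 4. If $A$ is positive and $\forall u\,(V_u\subseteq A\to u\in A)$, then $I\subseteq A$.**

The class $Y=\{x:\forall u\,(x\prec u\vee u\in A)\}$ is positive, and $Y\subseteq A$ by Step 2. It suffices to show that $Y$ is closed. Let $x\in\Phi(Y)$. For $v\notin A$ we have $Y\subseteq L_v$, so $x\preceq v$. Thus $V_x\subseteq A$. If $x\not\prec u$, Step 3 gives $V_u\subseteq A$, so $u\in A$. Hence $x\in Y$.

**Step 5. If $u\in I$, then $V_u=L_u$ and $u\preceq u$.**

Apply Step 4 to the positive class
$$A=\{v:\ V_v\subseteq L_v\ \wedge\ \forall y\,(y\preceq v\vee v\prec y)\}.$$
Suppose $V_u\subseteq A$. The second conjunct, with $y=u$, gives $V_u\subseteq L_u$. By (1), $u\not\prec y$ then implies $y\preceq u$. So $u\in A$. Thus $I\subseteq A$, and Step 2 completes the step.

**Step 6. Conclusion.**

Let $C,D$ be positive and suppose that $C\setminus D$ is $\Phi$-closed. We claim that
$$u\in I\ \wedge\ L_u\cap D=\emptyset\ \Longrightarrow\ u\in C\setminus D.\tag{3}$$
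Given such a $u$, let $A$ be the positive class $\{v:u\preceq v\vee v\in C\}$. By Step 5, $V_u\cap A\subseteq C\setminus D$. Suppose $V_v\subseteq A$ and $u\not\preceq v$. Then $u\not\prec v$, so $V_v\subseteq V_u\cap A$ by Step 3, and $v\in\Phi(V_v)\subseteq C$. Step 4 now gives $I\subseteq A$. Since $V_u=L_u\subseteq I$, we obtain $V_u\subseteq C\setminus D$. Hence $u\in\Phi(V_u)\subseteq C\setminus D$, proving (3).

Finally consider the negative class $Y=\{x:\forall u\,(u\preceq x\to u\notin D)\}$. Let $x\in\Phi(Y)$ and $u\preceq x$, so that $u\in I$. For $v\in D$ we have $Y\subseteq V_v$, hence $v\not\prec x$. By Steps 2 and 3,
$$u\in\Phi(L_x)\subseteq\Phi(V_x)\subseteq\Phi(V_v),$$
that is, $v\not\prec u$. So $L_u\cap D=\emptyset$, and $u\notin D$ by (3). Thus $Y$ is closed, and $I\subseteq Y$ by $\mathrm{FI}(N)$. As $\preceq$ is reflexive on $I$, we get $I\cap D=\emptyset$. Step 1 and (3) give $I\subseteq C\setminus D$. ∎

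### 2.2 Disjunctions and quantifiers

We absorb a universal quantifier into the operator, generalizing Arai's use of a lexicographic order in [A, §2]. Put
$$\Phi'(X,\langle x,z\rangle):=\Phi(\{y:\forall z'\,X(\langle y,z'\rangle)\},x).$$
The positive class $\{x:\forall z\,R_{\Phi'}(\langle x,z\rangle)\}$ is $\Phi$-closed, so it contains $R_\Phi$. If $\sigma(x)=\forall z\,\tau(x,z)$ is $\Phi$-closed, then $\{\langle x,z\rangle:\tau(x,z)\}$ is $\Phi'$-closed. One use of the axiom or rule for $\tau$ therefore gives $R_\Phi\subseteq\sigma$. This reduces $\Pi_{j+1}$ to $\Sigma_j$.

To finish (2), we show that each $A(\vec x)\in\Delta$ is equivalent in $\mathsf B_0$ to a universally quantified $N\vee P$ formula. By coding tuples, assume that $A$ is built by connectives and bounded quantifiers from instances $C(t)$ and $\neg C(t)$ of a single positive formula $C$. Choose a term $b(\vec x)$ exceeding all values taken by these $t$. Let $A^s$ be the arithmetical formula obtained by replacing $C(t)$ with "$t$ belongs to the finite set coded by $s$". By $\Delta$ induction, some $s$ codes $C$ below $b$. Hence
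$$A\leftrightarrow\forall s\,\big[\exists u<b\,(u\in s\wedge\neg C(u))\ \vee\ \exists u<b\,(u\notin s\wedge C(u))\ \vee\ A^s\big].$$
The first disjunct is negative and the other two are positive. This proves (2).

For (3), suppose first that there is no such triple. Then $f^{-1}(1)$ is the intersection of its upward and downward closures. So $f=g\wedge\neg h$ with $g,h$ monotone, and $\mathcal C_f\subseteq P\wedge N$.

Now suppose that $u,v,w$ exist, and let $C,D$ be positive. For the $i$-th argument of $f$ substitute truth if $u_i=1$, $D$ if $u_i<v_i$, $D\wedge C$ if $v_i<w_i$, and falsity if $w_i=0$. The result is equivalent to $D\to C$. Hence $N\vee P\subseteq\mathcal C_f\subseteq\Delta$, and (2) applies. ∎

## 3. Lower bounds

### 3.1 Ordinal notations

For $\alpha<\varepsilon_{\Omega+1}$, let $\alpha^*$ be the largest countable $\varepsilon$-number in the hereditary Cantor normal form of $\alpha$, or $0$ if there is none. For countable $\xi$, this is the largest $\varepsilon$-number $\le\xi$, or $0$. The star of each of $\alpha+\beta$, $\alpha\beta$, $\omega^\alpha$ and $2^\alpha$ is at most $\max(\alpha^*,\beta^*)$.

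The ordinal $\vartheta\alpha$ is the least $\varepsilon$-number $\delta>\alpha^*$ such that $\vartheta\beta<\delta$ whenever $\beta<\alpha$ and $\beta^*<\delta$. We use the following standard facts [RW, Bu2]. We have $\alpha^*<\vartheta\alpha<\Omega$ and
$$\vartheta\beta<\vartheta\alpha\iff(\beta<\alpha\wedge\beta^*<\vartheta\alpha)\ \vee\ \vartheta\beta\le\alpha^*.\tag{4}$$
The terms built from $0,\Omega,+,\omega^{(\cdot)},\vartheta$ give an elementary notation system whose countable part denotes an initial segment of the ordinals. For these terms PA proves linearity, (4), and the usual laws of ordinal arithmetic.

If $\alpha_0<\alpha_1<\cdots$ have supremum $\alpha$, all $\alpha_i^*=0$, and $\alpha^*\le\varepsilon_0$, then
$$\sup_i\vartheta\alpha_i=\vartheta\alpha.\tag{5}$$
Indeed, by (4) the $\vartheta\alpha_i$ increase strictly and lie below $\vartheta\alpha$. Their supremum is an $\varepsilon$-number above $\varepsilon_0$ with the closure property defining $\vartheta\alpha$.

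### 3.2 Jumps

We use Gentzen's jump method, as in [A, §2]. In the rest of this section only accessibility operators occur, ordinal variables range over terms, and $\xi,\eta,\zeta$ are countable. We argue in $T_{0,0}$ unless stated otherwise.

Let $W$ be the accessible part of the order on countable terms. Fixed-point induction for $W$ says that a progressive formula holds throughout $W$. Put
$$M=\{\alpha:\alpha^*\in W\},\qquad K_1(\alpha):\iff\forall\beta\in M\,(\beta<\alpha\to\vartheta\beta\in W).$$

**Lemma 1.** $W$ is an initial segment and $M\cap\Omega=W$. The class $M$ is closed under $+$, $\cdot$ and $\omega^{(\cdot)}$. If $\alpha\in M$ and $K_1(\alpha)$, then $\vartheta\alpha\in W$.

*Proof.* Apply $\mathrm{FI}(P)$ in turn to the formulas $\forall\eta<\xi\,(\eta\in W)$, then $\zeta+\xi\in W$ for fixed $\zeta\in W$, then $\omega^\xi\in W$. Progressiveness of the last uses number induction on the length of a Cantor normal form. Thus $W$ is an initial segment closed under $+$ and $\omega^{(\cdot)}$. Induction on terms gives $\xi\in W\leftrightarrow\xi^*\in W$, and the assertions about $M$ follow.

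Assume $\alpha\in M$ and $K_1(\alpha)$. We show by induction on term length that every $\xi<\vartheta\alpha$ lies in $W$. Only $\xi=\vartheta\beta$ needs attention. If $\xi\le\alpha^*$, we are done. Otherwise $\beta<\alpha$ and $\beta^*<\vartheta\alpha$ by (4). The induction hypothesis gives $\beta\in M$, so $\xi\in W$ by $K_1(\alpha)$. ∎

Call a formula $K(\alpha)$ *continuous* if, provably for all $\alpha\in M$, it implies $\forall\beta\in M\cap\alpha\,K(\beta)$, and the converse holds when $\alpha$ is a limit. Clearly $K_1$ is continuous. Write
$$K[\alpha]:\iff\forall\gamma\in M\,(K(\gamma)\to K(\gamma+\alpha)).$$
If $K\in\Pi_j$, then $K[\alpha]\in\Pi_{j+1}$. For $\alpha,\beta\in M$, the formulas $K[\alpha]$ and $K[\beta]$ together imply $K[\alpha+\beta]$.

If $K$ is continuous, then so are $K(\gamma+\alpha)$, $K(\beta\alpha)$ and $K(\omega^\alpha)$ as formulas in $\alpha$, for $\beta,\gamma\in M$ with $\beta>0$. To see this, let $f$ be one of these three functions, let $\alpha$ be a limit, and let $\delta\in M\cap f(\alpha)$. We need $\alpha'\in M\cap\alpha$ with $\delta\le f(\alpha')$. If $0$ does not suffice, take respectively $-\gamma+\delta$, the successor of the quotient of $\delta$ by $\beta$, or the successor of the leading exponent of $\delta$. In each case $(\alpha')^*\le\delta^*$. It follows that $K[\alpha]$ is continuous too.

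**Lemma 2.** Let $K\in\Pi_j$ be continuous, with $j\ge1$. Assume $K(0)$ and $\forall\xi\in W\,(K(\xi)\to K(\xi+1))$. Then $\Pi_j$ number induction gives $K(\omega)$, and $\mathrm{FI}(\Pi_j)$ gives $K(\Omega)$. If the two assumptions are theorems, one application of the $\Pi_j$-rule gives $K(\Omega)$.

*Proof.* The first assertion is immediate from continuity. For the others, the $\Pi_j$ formula $\xi\in W\to K(\xi)$ is progressive, by cases on zero, successors and limits. So $K$ holds on $W=M\cap\Omega$, and continuity gives $K(\Omega)$. ∎

Applying the lemma to $K(\gamma+\beta\alpha)$, we obtain for $\beta\in M$:
$$K[\beta]\to K[\beta\omega]\ \text{ by $\Pi_j$ number induction},\qquad K[\beta]\to K[\beta\Omega]\ \text{ by }\mathrm{FI}(\Pi_j).\tag{6}$$
Define $K_{j+1}(\alpha):\iff K_j[\omega^\alpha]$. Each $K_j$ is a continuous $\Pi_j$ formula.

**Lemma 3.** $T_{k,l}$ proves $K_j(0)$ and $K_j[\Omega]$ for $1\le j\le l+1$. It also proves that $\alpha\in M$ and $K_{l+1}(\alpha)$ imply $\vartheta(\omega_l(\alpha))\in W$.

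*Proof.* $K_1(0)$ is trivial. Let $\gamma\in M$ satisfy $K_1$, and let $\zeta\in W$. By Lemma 1, the positive formula $\xi\le\zeta\to\vartheta(\gamma+\xi)\in W$ is progressive. Hence $K_1(\gamma+\zeta)$ for all $\zeta\in W$, and continuity gives $K_1(\gamma+\Omega)$. Thus $K_1[\Omega]$.

Let $1\le j\le l$. From $K_j[\Omega]$ we get $K_j[1]$, which is $K_{j+1}(0)$. Since $\omega^\alpha\Omega=\omega^{\alpha+\Omega}$, the second part of (6) gives $K_{j+1}[\Omega]$. Finally, $K_{j+1}(\alpha)$ and $K_j(0)$ imply $K_j(\omega^\alpha)$. Iterate this and apply Lemma 1. ∎

**Lemma 4.** Let $T\supseteq T_{k,0}$ with $k$ finite, and let $K\in\Pi_j$ be continuous, with $j\ge1$. Suppose $T\vdash K[\beta]$ for a fixed $\beta>0$ with $\beta^*=0$. Then $T\vdash K[\beta\mu]$ for each $\mu<\omega_{d+1}$, where $d=\max(k+1-j,0)$.

*Proof.* We use external induction on $d$. If $d=0$, then $\mu$ is finite, and we iterate $K[\beta]$. If $d>0$, then $j\le k$. The formula $K'(\alpha):=K[\beta\omega^\alpha]$ is continuous and $\Pi_{j+1}$. The theory $T$ proves $K'(0)$, and it proves $K'[1]$ by (6). By the induction hypothesis it proves $K'[\nu]$, hence $K'(\nu)$, for each $\nu<\omega_d$. The ordinals $\omega^\nu$ are cofinal in $\omega_{d+1}$. ∎

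### 3.3 The lower bounds in Theorem B

Let $K=K_{l+1}$. By Lemma 4, a proof of $K[\beta]$ yields a proof of $K[\beta\mu]$ for each $\mu<\lambda_l$. This includes $k=\infty$, by taking large finite $k$.

**(i)** We show by induction on $n$ that $T_{k,l}[\Pi_{l+1},n]\vdash K(\Omega^2n)$. Lemma 3 gives the case $n=0$. For the step, use $K[\Omega]$ and apply Lemma 2 to the $\Pi_{l+1}$ formula $K(\Omega^2n+\Omega\alpha)$. By Lemma 4, the theory therefore proves $K(\Omega^2n+\Omega\mu)$ for each $\mu<\lambda_l$.

**(ii)** Similarly, $T_{k,l}[\Pi_{l+2},n]\vdash K[\Omega^{n+1}]$. Here the step applies Lemma 2 to the $\Pi_{l+2}$ formula $K[\Omega^{n+1}\alpha]$. Hence the theory proves $K(\Omega^{n+1}\mu)$ for each $\mu<\lambda_l$.

In both cases, Lemma 3 and (5) show that the ordinals provably in $W$ are cofinal in the claimed value. If $\xi\in W$ is provable, then $\mathrm{FI}(P)$ shows that every number is accessible for the order restricted below $\xi$. This gives the lower bounds.

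**(iii)** Let $\Phi$ be an accessibility operator and let $\sigma\in\Pi_p$, where $p\ge1$. The statement $E$ that $\sigma$ is $\Phi$-closed is $\Pi_{p+1}$. So $E\to\sigma(x)$ is $\Pi_{p+2}$, and it is $\Phi$-closed by logic. The first round of the $\Pi_{p+2}$-rule therefore yields $\mathrm{FI}(\Pi_p)$ for accessibility operators. Apply (ii), with $p$ in place of $l$, to the remaining $n$ rounds. ∎

## 4. Upper bounds

For a general operator, $\Phi(\sigma,x)$ can be much more complex than $\sigma$. We avoid this difficulty by adding predicates that compare stages. We then treat the induction principles as hypotheses in an infinitary calculus, and discharge each at the appropriate point of cut elimination. The control of ordinals is a simple form of Buchholz's method [Bu1], presented with an input parameter as in [FW].

### 4.1 Stages

Let $|a|=|a|_\Phi$ be the stage at which $a$ enters the least fixed point of $\Phi$ over $\mathbb N$. Thus $|a|$ is the least $\xi$ with $\Phi(\{b:|b|<\xi\},a)$, and $|a|=\infty$ if there is none. Add binary predicates $S_\Phi$ and $S'_\Phi$. We omit the subscript $\Phi$ when it is fixed. For $\zeta<\Omega$, let $\mathfrak A_\zeta$ expand $\mathbb N$ by
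$$R(x)\iff|x|<\zeta,\qquad S(y,x)\iff|y|<|x|<\zeta,\qquad S'(y,x)\iff|x|<\zeta\wedge|x|\le|y|.$$
Extend the formula classes by treating $S$ and $S'$ like $R$. All three relations increase with $\zeta$, so a positive sentence, once true, stays true.

Call a $\Delta$ sentence *basic* if it is false in $\mathfrak A_\zeta$ for at most one $\zeta$. Let $\mathsf U$ be axiomatized by the universal closures of those $\Delta$ formulas all of whose numerical instances are basic. It contains true arithmetic and the equality axioms. It contains the closure axioms, since $\Phi(R,a)\to R(a)$ can fail only at $\zeta=|a|$. It also contains
$$R(x)\to\Phi(\{y:S(y,x)\},x),\qquad S(y,x)\to R(y),\qquad R(x)\to(S'(y,x)\leftrightarrow\neg S(y,x)).\tag{7}$$

The *level* of a formula is $0$ if it is in $\Delta$. Otherwise it is one more than the maximum level of its immediate subformulas. We take $\Sigma_j$ formulas in prenex form, with each quantifier block contracted by pairing. They then have level at most $j$.

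### 4.2 The calculus

Closed terms are identified with their values. The sentences $A_0\wedge A_1$ and $\forall x\,A(x)$ are *conjunctive*, with *components* $A_0,A_1$ and $A(0),A(1),\dots$ respectively. Disjunctive sentences are dual. Components of $\Delta$ sentences are in $\Delta$.

Let $\mathcal H$ be a set of sentences and $\Gamma$ a finite set of sentences. Let $\xi<\Omega$, $\alpha<\varepsilon_{\Omega+1}$ and $j\ge1$. The relation $\mathcal H;\xi\vdash^\alpha_j\Gamma$ holds if $\alpha^*\le\xi$ and one of the following applies.

* **(Ax)** $\Gamma$ contains a basic sentence, a member of $\mathcal H$, or two complementary literals.
* **(∧)** Some conjunctive $A\in\Gamma$ is such that, for each component $A'$, we have $\mathcal H;\xi\vdash_j^\beta\Gamma,A'$ for some $\beta<\alpha$.
* **(∨)** For some component $A'$ of a disjunctive $A\in\Gamma$ and some $\beta<\alpha$, we have $\mathcal H;\xi\vdash_j^\beta\Gamma,A'$.
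* **(Cut)** For some $A$ of level $<j$ and some $\beta<\alpha$, we have $\mathcal H;\xi\vdash_j^\beta\Gamma,A$ and $\mathcal H;\xi\vdash_j^\beta\Gamma,\neg A$.
* **(Stage)** Some $\neg R_\Phi(a)\in\Gamma$ has $|a|_\Phi<\Omega$, and $\mathcal H;\max(\xi,|a|_\Phi)\vdash_j^\beta\Gamma$ for some $\beta<\alpha$.

We call $\alpha$ the *height*. We omit $\xi$ when it is $0$, and $\mathcal H$ when it is empty. Weakening is immediate: $\mathcal H,\xi,\alpha,j,\Gamma$ may all be increased, provided that $\alpha^*\le\xi$ still holds.

**Lemma 5.**

(a) *Substitution.* Suppose $\alpha^*\le\xi$ and $\mathcal H;\xi\vdash_j^\alpha A$ for every $A\in\mathcal H'$. Then $\mathcal H\cup\mathcal H';\xi\vdash_j^\beta\Gamma$ implies $\mathcal H;\xi\vdash_j^{\alpha+\beta}\Gamma$.

(b) *Cut elimination.* If all members of $\mathcal H$ have level $<j$, then $\mathcal H;\xi\vdash_{j+1}^\alpha\Gamma$ implies $\mathcal H;\xi\vdash_j^{2^\alpha}\Gamma$.

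(c) *Embedding.* Suppose $\mathsf U\vdash\bigwedge_i\forall\vec y\,G_i(\vec x,\vec y)\to\bigvee\Gamma(\vec x)$, where the finitely many $G_i$ have level $<j$. Then there is $c<\omega$ such that, for all $\vec a$,
$$\{G_i(\vec a,\vec q):i,\vec q\}\vdash_j^c\Gamma(\vec a).$$

*Proof.* (a) Use induction on $\beta$, weakening the given derivations at (Ax) and (Stage).

(b) Let $A$ be conjunctive of level exactly $j$. Neither $A$ nor $\neg A$ can be the sentence required in (Ax) or (Stage). Induction on $\alpha$ therefore gives inversion: $\mathcal H;\xi\vdash_j^\alpha\Gamma,A$ implies $\mathcal H;\xi\vdash_j^\alpha\Gamma,A'$ for every component $A'$.

Next, $\mathcal H;\xi\vdash_j^\alpha\Gamma,A$ and $\mathcal H;\xi\vdash_j^\beta\Gamma,\neg A$ imply $\mathcal H;\xi\vdash_j^{\alpha+\beta}\Gamma$. This is proved by induction on $\beta$. If the last inference introduces $\neg A$ from $\neg A'$, use the induction hypothesis, inversion, and a cut on $A'$. Otherwise use the induction hypothesis and repeat the inference.

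Now (b) follows by induction on $\alpha$, since $2^\beta+2^\beta\le2^\alpha$ for $\beta<\alpha$.

(c) Take a proof in the finitary one-sided sequent calculus of $\Gamma$ together with the negations of the assumptions and of the axioms used. Its numerical instances translate into derivations with fixed finite bounds on height and cut level. The assumptions and axioms have derivations of fixed finite height by (Ax) and (∧). Cut them out, and apply (b) finitely often. ∎

### 4.3 Bounding

Define $F_\alpha:\Omega\to\Omega$ by recursion on $\alpha$:
$$F_\alpha(\delta)=\sup\big(\{\delta+1\}\cup\{F_\beta^s(\delta):\beta<\alpha,\ \beta^*\le\delta,\ s<\omega\}\big).$$
Here $F^s_\beta$ is the $s$-th iterate. The supremum is countable because only countably many $\beta$ satisfy $\beta^*\le\delta$.

The next lemma is in the style of the no-counterexample interpretation. It handles all cuts on $\Delta$ sentences at once, and replaces the resolution argument of [A].

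**Lemma 6.** Suppose $\emptyset;\xi\vdash_1^\alpha\Gamma$, with $\Gamma\subseteq\Delta$ and $\xi\le\delta<\Omega$. Then some member of $\Gamma$ is true in $\mathfrak A_\zeta$ for some $\zeta\in[\delta,F_\alpha(\delta)]$.

*Proof.* Use induction on $\alpha$. Suppose that all members of $\Gamma$ are false throughout $J=[\delta,F_\alpha(\delta)]$. Since $\delta,\delta+1\in J$, the last rule is not (Ax).

If it is (Stage), then $R(a)$ holds at $\delta$, so $\max(\xi,|a|)\le\delta$. The height $\beta$ of the premise thus has $\beta^*\le\delta$, whence $F_\beta(\delta)\le F_\alpha(\delta)$. This contradicts the induction hypothesis.

For the remaining rules we claim: *if $\Gamma,A_1$; …; $\Gamma,A_r$ are finitely many premises, then $A_1,\dots,A_r$ are simultaneously true at some point of $J$.*

Let $\beta$ be the largest of their heights, and put $\delta_s=F_\beta^s(\delta)$. This is a strictly increasing sequence in $J$. By the induction hypothesis, each $A_i$ is true somewhere in each interval $[\delta_s,\delta_{s+1}]$. After expanding bounded quantifiers, each $A_i$ is a finite Boolean combination of positive sentences. A positive sentence is nonconstant on at most one of these intervals. So on some interval all the $A_i$ are constant, and hence true. This proves the claim.

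The claim gives a contradiction for (Cut) and (∨), and for (∧) applied to a conjunction or a bounded universal sentence. The only other case is a sentence $\forall x\,A(x)\in\Gamma$ that is positive or negative. Each $A(a)$ is true somewhere in $J$. By monotonicity, all are true at the right endpoint in the positive case, and at the left endpoint in the negative case. This is again a contradiction. ∎

**Lemma 7.** Let $\alpha$ be a multiple of $\Omega$, and let $\eta,\nu<\Omega$. If $\delta<\vartheta(\alpha+\eta)$, then $F_{\alpha+\nu}(\delta)\le\vartheta(\alpha+\eta+\omega^\nu)$.

*Proof.* We have $(\alpha+\eta)^*=\max(\alpha^*,\eta^*)$, so $\eta\mapsto\vartheta(\alpha+\eta)$ is strictly increasing by (4). Use induction on $\alpha+\nu$, for all $\eta$ and $\delta$. Let $\beta<\alpha+\nu$ with $\beta^*\le\delta$. We must bound $F^s_\beta(\delta)$.

If $\beta=\alpha+\nu'$ with $\nu'<\nu$, then $s$ uses of the induction hypothesis give
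$$F_\beta^s(\delta)<\vartheta\big(\alpha+\eta+(\omega^{\nu'}+1)s\big)<\vartheta(\alpha+\eta+\omega^\nu).$$

Otherwise $\beta=\alpha'+\nu'$, where $\alpha'<\alpha$ is a multiple of $\Omega$ and $\nu'<\Omega$. The $\varepsilon$-number $\chi=\vartheta(\alpha+\eta)$ exceeds $\beta^*$, so it exceeds $(\alpha')^*$ and $\nu'$. Every $\delta'<\chi$ satisfies $\delta'<\vartheta(\alpha'+\delta')$. The induction hypothesis and (4) give
$$F_\beta(\delta')\le\vartheta(\alpha'+\delta'+\omega^{\nu'})<\chi.$$
Thus all $F^s_\beta(\delta)$ lie below $\chi$. ∎

If $\alpha$ is a nonzero multiple of $\Omega$, then so is $2^\alpha=\omega^\alpha$. Lemmas 5(b), 6 and 7 therefore give the following.

**Corollary 8.** If $A$ is a positive sentence, $\alpha$ is a nonzero multiple of $\Omega$, and $\vdash_{p+1}^\alpha A$, then $A$ holds in $\mathfrak A_\zeta$ for $\zeta=\vartheta(\omega_p(\alpha)+1)$.

### 4.4 Induction along the stages

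Fix an operator. For $B(x,\vec u)\in\Sigma_{j-1}$, let $\hat B(y,\vec u,x)$ be a $\Sigma_{j-1}$ form of $S(y,x)\to B(y,\vec u)$. Let $\mathcal G_a$ be the set of all sentences $\hat B(b,\vec q,a)$, with $b,\vec q$ arbitrary.

**Lemma 9.** Suppose that $\mathsf U\vdash R(x)\vee B(x,\vec u)$, that $\beta>0$, and that $\mathcal H\cup\mathcal G_a\vdash_j^\beta B(a,\vec q)$ for all $a,\vec q$. Then $\mathcal H\vdash_j^{\beta\Omega+1}B(a,\vec q)$ for all $a,\vec q$.

*Proof.* By Lemma 5(c), there is a finite $c$ such that each $\hat B(b,\vec q,a)$ is derivable with height $c$ from the hypothesis $B(b,\vec q)$, and also from the hypothesis $\neg S(b,a)$. Put $\gamma=c+\beta$, so that $\gamma\Omega=\beta\Omega$. We show by induction on $\xi=|a|<\Omega$ that, for all $\vec q$,
$$\mathcal H;\xi\vdash_j^{\gamma(\xi+1)}B(a,\vec q).$$
If $|b|<\xi$, the induction hypothesis gives $\mathcal H;\xi\vdash^{\gamma\xi}_jB(b,\vec q)$. Otherwise $\neg S(b,a)$ is basic. By substitution, each member of $\mathcal G_a$ is derivable from $\mathcal H;\xi$ with height $\gamma\xi+c$. A second substitution gives $B(a,\vec q)$ with height $\gamma\xi+c+\beta=\gamma(\xi+1)$.

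Now (Stage) gives $\mathcal H\vdash_j^{\beta\Omega}\neg R(a),B(a,\vec q)$. If $|a|=\infty$, the same holds by (Ax). The sequent $R(a),B(a,\vec q)$ has finite height by Lemma 5(c), and a cut finishes the proof. ∎

We will obtain the last hypothesis of Lemma 9 by embedding a proof of
$$\forall y\,\forall\vec v\,\hat B(y,\vec v,x)\ \to\ B(x,\vec u).\tag{8}$$

Fix finite $k,l$ and $m>l$, and write $T^n=T_{k,l}[\Pi_m,n]$. We associate three sets of hypotheses with the axioms of $T^n$.

**Number induction.** For $A\in\Pi_k$, let $B(x,\vec u)$ be a $\Sigma_{k+1}$ form of
$$A(0)\wedge\forall y\,(A(y)\to A(y+1))\to A(x).$$
Let $\mathcal N$ consist of all numerical instances of these formulas. The theory $\mathsf U$ proves $B(0,\vec u)$ and $B(x,\vec u)\to B(x+1,\vec u)$. By Lemma 5(a) and (c), each instance has finite height. Thus
$$\vdash_{k+2}^{\omega}E\qquad(E\in\mathcal N).\tag{9}$$

**Fixed-point induction.** Let $\sigma$ be a fixed-point induction formula of $T_{k,l}$. If $l\ge1$, let $\sigma^<(x)$ be $\forall y\,(S(y,x)\to\sigma(y))$. If $l=0$ and $\sigma=C\wedge D$ with $C\in P$ and $D\in N$, let $\sigma^<(x)$ be the $P\wedge N$ formula
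$$\forall y\,(S'(y,x)\vee C(y))\ \wedge\ \forall y\,(\neg S(y,x)\vee D(y)).$$
In both cases $\sigma^<\in\Pi_l$. By (7), if $R(x)$ holds, then $\sigma^<(x)$ is equivalent to $\forall y\,(S(y,x)\to\sigma(y))$. Let $B(x,\vec u)$ be a $\Sigma_{l+1}$ form of
$$\neg R(x)\ \vee\ \sigma(x)\ \vee\ \exists w\,(R(w)\wedge\sigma^<(w)\wedge\neg\sigma(w)),$$
and let $\mathcal I$ consist of all numerical instances of these formulas.

By (7), a witness $w$ refutes the $\Phi$-closure of $\sigma$. So $\forall x\,B$ implies the induction axiom for $\sigma$ over $\mathsf U$. Moreover, $\mathsf U$ proves (8). Indeed, if $R(x)$ holds and there is no witness $w$, the antecedent of (8) gives $\sigma^<(x)$, and hence $\sigma(x)$. Lemmas 5(c) and 9 yield
$$\vdash_{l+2}^{\Omega+1}E\qquad(E\in\mathcal I).\tag{10}$$

**The rule.** For each conclusion added in the first $n$ rounds, write the induction formula as $\forall z\,\tau(x,z)$ with $\tau\in\Sigma_{m-1}$. Let $B(x,\vec u)$ be a $\Sigma_{m-1}$ form of $\neg R(x)\vee\tau(x,z)$, where $\vec u$ lists $z$ and the parameters. Let $\mathcal R_n$ consist of all numerical instances of these formulas; in particular $\mathcal R_0=\emptyset$. If the premise of the rule is provable in $T^n$, then $T^n+\mathsf U$ proves (8), by (7).

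The members of $\mathcal N$, $\mathcal I$ and $\mathcal R_n$ have levels below $k+2$, $l+2$ and $m$ respectively. Over $\mathsf U$, the universal closures of the formulas generating them imply every axiom of $T^n$.

### 4.5 The upper bounds in Theorem B

In cases (i) and (ii) put $p=l$. In case (iii) we have $p=m-2>l$. Any proof, including the proofs of the premises of its rules, uses only finitely many axioms, so we may assume that $k$ is finite. We may also assume $k\ge p$, since raising $k$ to $p$ does not change $\lambda_p$. Put
$$d=k-p,\qquad\kappa=\omega\cdot\omega_d,\qquad\lambda=\lambda_p=\omega_{d+1}=2^\kappa.$$
Both $\kappa$ and $\lambda$ are closed under addition. Let $\mathcal N'=\mathcal N$ if $d=0$, and $\mathcal N'=\emptyset$ otherwise.

Suppose that $T^n+\mathsf U$ proves $\forall\vec y\,G(\vec x,\vec y)\to A(\vec x)$, where $G$ has level $<m$. For given $\vec a$, let $\mathcal G$ be the set of all $G(\vec a,\vec q)$. We allow the assumption to be absent, in which case $\mathcal G=\emptyset$. Then there is $\nu$ with $0<\nu<\kappa$, independent of $\vec a$, such that
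$$\mathcal N'\cup\mathcal I\cup\mathcal R_n\cup\mathcal G\vdash_{p+2}^{\nu}A(\vec a).\tag{11}$$
To see this, use Lemma 5(c) to obtain a derivation from $\mathcal N\cup\mathcal I\cup\mathcal R_n\cup\mathcal G$ with finite height $c$ and subscript $k+2$. If $d=0$, this is (11). If $d>0$, substitute (9) to get height $\omega+c$, and apply cut elimination $d$ times. After the $i$-th application the height is below $\omega\cdot\omega_i$.

**Case (i): $m=l+1$.** Substitute (9) and (10) in (11), obtaining height $\Omega+1+\nu$. One cut elimination gives
$$\mathcal R_n\cup\mathcal G\vdash_{l+1}^{\Omega\mu}A(\vec a),\qquad\mu=2^{1+\nu}<\lambda.$$
Apply this to (8) and use Lemma 9. Every member of $\mathcal R_{n+1}$ is then derivable from $\mathcal R_n$ with height $\Omega\mu\Omega+1=\Omega^2+1$. By induction and substitution, $\vdash_{l+1}^{\Omega^2n+1}E$ for all $E\in\mathcal R_n$. So every sentence $A$ provable in $T^n$ satisfies
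$$\vdash_{l+1}^{\Omega^2n+\Omega\mu}A\qquad\text{for some }0<\mu<\lambda.$$

**Cases (ii) and (iii): $m=p+2$.** Apply (11) directly to (8) and use Lemma 9. Every member of $\mathcal R_{n+1}$ is derivable from $\mathcal N'\cup\mathcal I\cup\mathcal R_n$ with height $\nu\Omega+1=\Omega+1$. By induction, every member of $\mathcal R_n$ is derivable from $\mathcal N'\cup\mathcal I$ with height $\Omega n+1$. So every sentence $A$ provable in $T^n$ satisfies
$$\mathcal N'\cup\mathcal I\vdash_{p+2}^{\Omega n+1+\nu}A\qquad\text{for some }\nu<\kappa.\tag{12}$$

In case (ii), substitute (9) and (10). The height becomes at most $\Omega(n+1)+2+\nu$. One cut elimination gives
$$\vdash_{l+1}^{\Omega^{n+1}\mu}A\qquad\text{for some }0<\mu<\lambda.$$

In case (iii), use (12) with $n+1$ in place of $n$. First discharge only $\mathcal N'$. This leaves the height unchanged, since $\omega+\Omega=\Omega$. The members of $\mathcal I$ have level below $l+2\le p+1$, so cut elimination gives $\mathcal I\vdash_{p+1}^{\Omega^{n+1}\mu}A$ with $0<\mu<\lambda$. Now substitute (10):
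$$\vdash_{p+1}^{\Omega^{n+1}(1+\mu)}A,\qquad1+\mu<\lambda.$$

**Conclusion.** In each case the claimed ordinal has the form $\vartheta(\omega_p(\rho))$. For every theorem $A$ we have obtained $\vdash_{p+1}^\alpha A$, where $\alpha<\rho$ is a nonzero multiple of $\Omega$ and $\alpha^*=0$. If $A$ is positive, Corollary 8 and (4) show that it holds in $\mathfrak A_\zeta$ for
$$\zeta=\vartheta(\omega_p(\alpha)+1)<\vartheta(\omega_p(\rho)).$$
When $A$ says that every number is accessible for a relation, this bounds the order type of that relation by $\zeta$. Since $\mathsf U$ contains true arithmetic, the argument also covers the addition of true arithmetical sentences. Together with §3, this proves Theorem B. ∎

## 5. Arai's question on lightface comprehension

The scheme $(\Pi^1_1\text{-CA})^-$ consists of the formulas
$$\exists Y\,\forall x\,(x\in Y\leftrightarrow\forall X\,A(X,x)),$$
where $A$ is arithmetical and has no set variable other than $X$. Arai [A, §1] considers the restriction to matrices in $\Pi^0_2(\mathrm P^X)$. These have a prefix $\forall\exists$ followed by a bounded Boolean combination of $X$-positive formulas. He leaves open whether this restriction is predicatively reducible over $\mathrm{RCA}_0^*$ or $\mathrm{RCA}_0$, and suggests that it is. It is not, even without the prefix.

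**Proposition C.** Over $\mathrm{RCA}_0^*$, the full scheme $(\Pi^1_1\text{-CA})^-$ follows from its restriction to matrices that are implications between two $X$-positive formulas. Hence both theories in Arai's question have the Bachmann–Howard ordinal.

*Proof.* Put $A(X,x)$ in negation normal form. Obtain the $Z$-positive formula $A^+(Z,x)$ by replacing $t\in X$ with $2t\in Z$, and $t\notin X$ with $2t+1\in Z$. We claim that
$$\forall X\,A(X,x)\ \leftrightarrow\ \forall Z\,\big[\forall y\,(2y\in Z\vee2y+1\in Z)\to A^+(Z,x)\big].$$
For any $X$, the set $Z_X=\{2y:y\in X\}\cup\{2y+1:y\notin X\}$ exists and satisfies the antecedent on the right. Also $A^+(Z_X,x)$ is equivalent to $A(X,x)$. This proves the implication from right to left.

Conversely, let $Z$ satisfy the antecedent, and put $X=\{y:2y\in Z\}$. Then $Z_X\subseteq Z$. So $A(X,x)$ implies $A^+(Z,x)$ by positivity.

Both set constructions use only bounded comprehension. The last assertion follows from [A, Theorem 1.3], which states that $(\Pi^1_1\text{-CA})^-$ has the Bachmann–Howard ordinal over both $\mathrm{RCA}_0^*$ and $\mathrm{RCA}_0$. ∎
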